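# Analytic continuation equals Fourier–Mukai for better-behaved GKZ systems: a short proof by bilateral series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved the conjecture of Borisov and Horja that analytic continuation of Gamma series across a wall of the secondary fan is the K-theoretic Fourier–Mukai transform, both with and without compact supports. We give a short proof of both statements at once. The Gamma series on the two sides of the wall are assembled from the same bilateral series. That series is a trigonometric polynomial in its exponent, and its frequencies correspond to line bundles that the Fourier–Mukai transform preserves.

## 1. Introduction

**Known results.** The agreement between analytic continuation and Fourier–Mukai transforms was found by Horja [Ho] and proved for the usual GKZ system by Borisov and Horja [BH1]. They conjectured it for the better-behaved systems $\mathrm{bbGKZ}(C,0)$ and $\mathrm{bbGKZ}(C^\circ,0)$ in [BH2]. Han proved the conjecture [Han, Theorem 1.2]. His proof, the only one of the full statement that I know, has four parts:

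1. a splitting of the series into essential and non-essential parts, and a matching of twisted sectors across the wall;
2. a Mellin–Barnes computation of the connection coefficients, using estimates from [BH1];
3. a second residue computation, based on the formula of [BH1] for the Fourier–Mukai transform;
4. for compact supports, the derived equivalence of the flop [Ka] and the hypergeometric duality theorem [BHan].

There are closely related results. Coates, Iritani and Jiang [CIJ] prove an equivariant statement for $I$-functions by a Mellin–Barnes computation, and Mi and Shoemaker [MS] deduce a compactly supported version from it. Aleshkin and Liu [AL] treat central charges of abelian gauged linear sigma models by multiple Mellin–Barnes integrals. Špenko and Van den Bergh [SV] treat the quasi-symmetric case.

**What is new.** The theorem is Han's, and the contribution here is a proof that uses none of (1)–(4). No residue or connection coefficient is computed, and no parameter is assumed generic. The compactly supported statement follows by restricting one identity to an ideal. Beyond the facts needed to state the theorem, we use only textbook tools.

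Several ideas are borrowed. Golyshev and Mellit [GM] used the Paley–Wiener property of balanced Gamma products to compute one-variable hypergeometric monodromy; see also Zudilin [Zu, §3]. The description of the Fourier–Mukai transform by a window of line bundles comes from [Ka, HHP, CIJS], and Lemma 1 is in the spirit of [VV]. Working equivariantly follows [CIJ]. We prove what we need from these sources. The new step is to realize the continued bilateral series as a window class in completed equivariant K-theory, and to sum these classes using a bound from an ordinary differential equation.

## 2. The statement

### Stacks and K-groups

Let $N$ be a lattice. Let $v_1,\dots,v_n\in N$ span $N_{\mathbb R}$ and satisfy $\deg v_j=1$ for a linear function $\deg$. Let $C$ be the cone they generate. For $l\in\mathbb C^n$ put
$$Al=\sum_j l_jv_j,\qquad \|l\|=\max_j|l_j|,\qquad \mathbf e(l)=(e^{2\pi i l_j})_j .$$
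Note that $\sum_j l_j=\deg Al$. Call $J\subset\{1,\dots,n\}$ *interior* if no proper face of $C$ contains all the $v_j$ with $j\in J$.

Let $\mathbb T=(\mathbb C^*)^n$, $T=N\otimes\mathbb C^*$ and $G=\ker(\mathbb T\to T)$. We view a regular triangulation $\Sigma$ of $C$ as a simplicial complex on $\{1,\dots,n\}$. It defines the stack
$$\mathbb P_\Sigma=[V_\Sigma/G],\qquad V_\Sigma=\{z\in\mathbb C^n:\{j:z_j=0\}\in\Sigma\},$$
which lies over $X=\operatorname{Spec}\mathbb C[C^\vee\cap N^\vee]$. Let $K_0$ be its complexified Grothendieck ring. Let $K_0^c$ be the complexified Grothendieck group of sheaves supported over the torus-fixed point $0\in X$. It is a $K_0$-module.

Let $R_j$ be the class of the line bundle of the divisor $z_j=0$. Let $\mathcal O_J$ be the structure sheaf of $\{z_j=0:j\in J\}$, and put $q_J=\prod_{j\in J}(1-R_j^{-1})$.

The ring $K_0$ is a product of Artinian local rings indexed by the finite set
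$$\operatorname{Box}(\Sigma)=\{\gamma\in[0,1)^n:\ \operatorname{supp}\gamma\in\Sigma,\ A\gamma\in N\}$$
(see [BH2, §3]). We write $1_\gamma$ for the idempotents. On the factor indexed by $\gamma$ we have $R_j=e^{2\pi i\gamma_j+D_j}$ with $D_j$ nilpotent.

### Gamma series

Functions of $x$ are always regarded as functions of $\log x\in\mathbb C^n$. Put
$$g(l)=\prod_j\frac1{\Gamma(1+l_j)},\qquad \phi(x,l)=x^lg(l),\qquad J(l)=\{j:l_j\notin\mathbb Z_{\ge0}\}.$$
Let $L_c(\Sigma)=\{l\in\mathbb Q^n:Al=-c,\ J(l)\in\Sigma\}$. For $l$ in this set, the vector $\{l\}$ of fractional parts lies in $\operatorname{Box}(\Sigma)$. The Gamma series are
$$\Gamma_c=\sum_{l\in L_c(\Sigma)}\phi\Big(x,l+\frac D{2\pi i}\Big)\,1_{\{l\}}\ \in K_0\qquad(c\in C\cap N),$$
$$\Gamma_c^\circ=\sum_{l\in L_c(\Sigma)}\frac{\phi\big(x,l+\frac D{2\pi i}\big)}{q_{J(l)}}\,1_{\{l\}}\,[\mathcal O_{J(l)}]\ \in K_0^c\qquad(c\in C^\circ\cap N).$$

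The quotient is taken in $\mathbb C[[D_1,\dots,D_n]]$. There $q_{J(l)}$ is a unit times $\prod_{l_j\in\mathbb Z_{<0}}D_j$, so it divides the numerator. For $c\in C^\circ$ the set $J(l)$ is interior, because
$$\sum_{l_j<0}|l_j|v_j=c+\sum_{l_j>0}l_jv_j\in C^\circ.$$
Under the Chern characters $\mathrm{ch}$ and $\mathrm{ch}^c$ of [BH2, §3], these are term by term the series of [Han].

For a maximal $\sigma\in\Sigma$ and $j\notin\sigma$, let $\rho^{\sigma,j}\in\ker A$ be the vector supported on $\sigma\cup\{j\}$ whose $j$-th entry is $1$. Let $\operatorname{Rel}(\Sigma)$ be the finite set of these vectors. The cone of $\Sigma$ in the secondary fan is
$$\{w\in\mathbb R^n:\ w\cdot\rho\ge0\text{ for all }\rho\in\operatorname{Rel}(\Sigma)\}.$$
The elements of $L_c(\Sigma)$ are exactly the vectors
$$l^{\sigma,k}=l^{\sigma,0}+\sum_{j\notin\sigma}k_j\rho^{\sigma,j},\qquad k_j\in\mathbb Z_{\ge0},\tag{1}$$
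where $\sigma$ is maximal and $l^{\sigma,0}$ is the solution of $Al=-c$ supported on $\sigma$.

### The wall

Let $\Sigma_+$ and $\Sigma_-$ be adjacent triangulations. We mark the objects attached to them by $\pm$. The wall between their cones spans $h^\perp$, where $h\in\mathbb Z^n\cap\ker A$ is primitive and nonnegative on the cone of $\Sigma_+$. Write $h=h^+-h^-$, where $h^\pm\ge0$ have disjoint supports $I_\pm$. Put
$$\eta=\sum_jh_j^+=\sum_jh_j^-.$$

We use the standard description of the flop ([GKZ, Chapter 7]; [Han, §2.3]). We have $I_\pm\notin\Sigma_\pm$ and $I_\mp\in\Sigma_\pm$, and the two fans have the same star subdivision at $Ah^+=Ah^-$. Let $\hat{\mathbb P}$ be the stack of this subdivision, and let $u$ be the coordinate of the new vector. The maps $f_\pm:\hat{\mathbb P}\to\mathbb P_\pm$ are
$$f_\pm(z,u)=\big(z_ju^{h_j^\mp}\big)_j .$$
They are proper, $T$-equivariant and defined over $X$. So $Rf_{+*}Lf_-^*$ preserves the condition of being supported over $0$, and induces
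$$\mathrm{FM}:K_0(\mathbb P_-)\to K_0(\mathbb P_+),\qquad \mathrm{FM}^c:K_0^c(\mathbb P_-)\to K_0^c(\mathbb P_+).$$

### The continuation

As we shall check, the Gamma series of $\Sigma_\pm$ converge on
$$U_\pm=\{|x^\rho|<e^{-6n\|\rho\|}\text{ for all }\rho\in\operatorname{Rel}_\pm\}.$$
Put $\zeta=h\cdot\log x$. Since $\operatorname{Rel}_\pm$ contains a positive multiple of the facet normal $\pm h$, we have $\pm\operatorname{Re}\zeta<-6n\|h\|$ on $U_\pm$. Consider the strip
$$S=\{\zeta\in\mathbb C:\ \pi(\eta-2)<\operatorname{Im}\zeta<\pi\eta\}.$$
Let $\Delta$ be any open rectangle with compact closure in $S$ that meets both half-planes $\pm\operatorname{Re}\zeta<-6n\|h\|$. For $t\ge 6n$ put
$$U=\{\zeta\in\Delta,\ \ |x^\rho|<e^{-t\|\rho\|}\text{ for all }\rho\in(\operatorname{Rel}_+\cup\operatorname{Rel}_-)\setminus\mathbb Rh\}.$$
Each $\rho$ occurring here is positive on the relative interior of the wall. So any compact set on which $\zeta\in\Delta$ moves into $U$ when $-\log|x|$ is translated deep enough along the wall. In particular, $U$ and $U\cap U_\pm$ are nonempty. They are convex in $\log x$.

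**Theorem** (Han). *For each $\Delta$ and all sufficiently large $t$, the following hold.*

1. *For every $c\in C\cap N$, the series $\Gamma_c^+$ extends holomorphically from $U\cap U_+$ to $U$, and the extension equals $\mathrm{FM}(\Gamma_c^-)$ on $U\cap U_-$.*
2. *For every $c\in C^\circ\cap N$, the series $\Gamma_c^{\circ,+}$ extends in the same way, and the extension equals $\mathrm{FM}^c(\Gamma_c^{\circ,-})$ on $U\cap U_-$.*

The path in [Han, §3] is a segment in the direction $h$, with constant arguments, that crosses the wall far from its boundary (in the region $V_A$ there). The condition $-2\pi<\arg y<0$ imposed on $y=e^{-i\pi\eta}x^h$ is our condition $\zeta\in S$. So Han's maps $\mathrm{MB}$ and $\mathrm{MB}^c$ are continuation through $U$. The theorem therefore says that
$$\mathrm{MB}(\lambda\circ\Gamma^+)=(\mathrm{FM}^\vee\lambda)\circ\Gamma^-,\qquad \mathrm{MB}^c(\mu\circ\Gamma^{\circ,+})=((\mathrm{FM}^c)^\vee\mu)\circ\Gamma^{\circ,-}$$
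for all $\lambda\in K_0(\mathbb P_+)^\vee$ and $\mu\in K_0^c(\mathbb P_+)^\vee$. These are the two commutative diagrams of [Han, Theorem 1.2].

## 3. Classes preserved by the Fourier–Mukai transform

Let $K_T$ and $K_T^c$ be the $T$-equivariant versions of $K_0$ and $K_0^c$, formed from $\mathbb T$-equivariant sheaves on $V_\Sigma$. Let $\Lambda=\mathbb C[R_1^{\pm1},\dots,R_n^{\pm1}]$ be the coordinate ring of $\mathbb T$.

**Lemma 1.** *We have $K_T=\Lambda/(q_J:J\notin\Sigma)$. The map $K_T^c\to K_T$ is injective, and its image is the ideal generated by the $q_J$ with $J$ interior.*

*Proof.* The $\mathbb T$-orbits in $V_\Sigma$ are indexed by their sets $J\in\Sigma$ of vanishing coordinates. The orbits over $0$ are those with $J$ interior. The orbit indexed by $J$ has stabilizer $(\mathbb C^*)^J$, so its equivariant Grothendieck ring is $\mathbb C[R_j^{\pm1}:j\in J]$. By dévissage and the localization sequence, $K_T$ is spanned by the classes $R^a[\mathcal O_J]$ with $J\in\Sigma$ and $a\in\mathbb Z^J$, and $K_T^c$ is spanned by those with $J$ interior.

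By the Koszul resolution, $R^a[\mathcal O_J]=R^aq_J$ in $K_T$, and $q_J=0$ for $J\notin\Sigma$. The spanning classes are linearly independent in $K_T$. Indeed, given a relation, take a minimal $J$ that occurs in it and restrict to the corresponding orbit. This kills the terms belonging to other sets, while $q_J$ remains a nonzero element of a domain.

This proves the second assertion. The first follows because the $R^aq_J$, with $J$ arbitrary and $a\in\mathbb Z^J$, form a basis of $\Lambda$. ∎

**Lemma 2.** *If $a\in\mathbb Z^n$ and $0\le a\cdot h<\eta$, then $\mathrm{FM}(R^a)=R^a$ in equivariant K-theory.*

*Proof.* Let $E=\{u=0\}$ and $k=a\cdot h$. The formulas for $f_\pm$ give $f_-^*R^a=f_+^*R^a\otimes\mathcal O(kE)$. By the projection formula, it suffices to show that the natural map $\mathcal O\to Rf_{+*}\mathcal O(kE)$ is an isomorphism.

Over $V_{\Sigma_+}$, the map $f_+$ is a flat base change of the weighted blow-up
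$$\big[\big((\mathbb C^{I_-}\setminus0)\times\mathbb C\big)/\mathbb C^*\big]\to\mathbb C^{I_-},\qquad w_j=z_ju^{|h_j|}.$$
Use the Čech cover by the sets $z_j\neq0$, as for projective space. The cohomology of $\mathcal O(kE)$ has a basis consisting of the monomials $w^m$ with $\sum|h_j|m_j\ge-k$ for which either all $m_j\ge0$ (in degree $0$) or all $m_j<0$ (in degree $|I_-|-1$). Every monomial of the first kind occurs, since $k\ge0$. None of the second kind occurs, since it would have $\sum|h_j|m_j\le-\eta<-k$. ∎

### Completion

Let $\mathfrak m\subset\Lambda$ be the ideal generated by $\chi-1$, for the characters $\chi$ of $T$. Its zero set $G$ meets $\operatorname{Spec}K_T$ in the finitely many points $\mathbf e(\gamma)$, $\gamma\in\operatorname{Box}(\Sigma)$. So the $\mathfrak m$-adic completion of $K_T$ is
$$\widehat K=\bigoplus_{\gamma}\ \mathbb C[[D_1,\dots,D_n]]/(q_J:J\notin\Sigma),\qquad R_j=e^{2\pi i\gamma_j+D_j}.$$
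By Lemma 1 and the Artin–Rees lemma, the completion $\widehat K^c$ of $K_T^c$ is the ideal of $\widehat K$ generated by the $q_J$ with $J$ interior, with the induced topology.

On the summand indexed by $\gamma$, the element $q_J$ is a unit times $\prod_{j\in J\setminus\operatorname{supp}\gamma}D_j$. This gives the following description.

> $(*)$ An element of $\widehat K$ is uniquely a series in the monomials $D^\alpha1_\gamma$ with $\operatorname{supp}\alpha\cup\operatorname{supp}\gamma\in\Sigma$. It lies in $\widehat K^c$ if and only if this union is interior for every monomial that occurs.

Convergence and holomorphy in $\widehat K$ are understood coefficient by coefficient.

Forgetting the $T$-action kills $\mathfrak mK_T$ and $\mathfrak mK_T^c$. It therefore gives $\widehat K$-linear maps
$$\widehat K\to K_0,\quad 1\mapsto1;\qquad\qquad \widehat K^c\to K_0^c,\quad q_J\mapsto[\mathcal O_J].\tag{2}$$
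The equivariant Fourier–Mukai functor commutes with twisting by characters of $T$, preserves support over $0$, and commutes with forgetting the action. So it extends to a map $\mathrm{FM}:\widehat K_-\to\widehat K_+$ that carries $\widehat K^c_-$ into $\widehat K^c_+$ and induces $\mathrm{FM}$ and $\mathrm{FM}^c$ under (2).

All these maps are $\mathfrak m$-adically continuous. So each coefficient of the image depends on finitely many coefficients of the argument, and the maps respect convergence and holomorphy.

### Window functions

Let $F$ be an entire function on $\mathbb C^n$ and let $l\in\mathbb C^n$. If $\mathbf e(l)=\mathbf e(\gamma)$ for some $\gamma\in\operatorname{Box}(\Sigma_\pm)$, put
$$[F]^\pm_l=F\Big(l+\frac D{2\pi i}\Big)1_\gamma\in\widehat K_\pm .$$
Otherwise put $[F]_l^\pm=0$. By Cauchy's inequality, every coefficient of $[F]_l^\pm$ is bounded by $\sup_{\|\epsilon\|\le1}|F(l+\epsilon)|$.

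Call $F$ a *window function* if, for every $l$, the function $s\mapsto F(l+sh)$ is a polynomial in $e^{2\pi is}$ of degree less than $\eta$. By a *line* we mean a coset $\ell$ of $\mathbb Ch$ in $\mathbb C^n$. A window function is $\mathbb Zh$-periodic, so we can put
$$[F]_\ell^\pm=\sum_{l\in\ell/\mathbb Zh}[F]_l^\pm .$$
Since $h$ is primitive, $\mathbf e$ is injective on $\ell/\mathbb Zh$. So the sum has at most one nonzero term for each $\gamma$.

**Lemma 3.** *For every window function $F$ and every line $\ell$, we have $\mathrm{FM}\,[F]_\ell^-=[F]_\ell^+$.*

*Proof.* Choose a basis $a_1,\dots,a_n$ of $\mathbb Z^n$ with $a_1\cdot h=1$ and $a_j\cdot h=0$ for $j>1$. Put $\xi=(R^{a_2},\dots,R^{a_n})$. Then $\mathbf e(\ell)$ is a fibre $\{\xi=\xi_0\}\subset\mathbb T$. Near $\ell$, the function $F$ is the pullback under $\mathbf e$ of
$$\sum_{k=0}^{\eta-1}R^{ka_1}F_k(\xi),$$
where the $F_k$ are holomorphic near $\xi_0$.

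Given $\nu$, replace each $F_k$ by a polynomial that agrees with it to order $\nu$ at $\xi_0$ and vanishes to order $\nu$ at the finitely many other points $\xi(\mathbf e(\gamma))$, $\gamma\in\operatorname{Box}(\Sigma_+)\cup\operatorname{Box}(\Sigma_-)$. This gives $p_\nu\in\Lambda$ with $\mathrm{FM}(p_\nu)=p_\nu$, by Lemma 2. As $\nu\to\infty$, the image of $p_\nu$ in $\widehat K_\pm$ tends to $[F]_\ell^\pm$. ∎

## 4. The bilateral series

**Lemma 4.** *For each $d\ge0$, we have $g(l)=O(e^{6n\|l\|})$ on the set $\{l\in\mathbb C^n:|\sum l_j|\le d\}$.*

*Proof.* Put $M=1+\|l\|$. Hankel's formula gives
$$\frac{M^{l_j}}{\Gamma(1+l_j)}=\frac1{2\pi i}\int e^{Mw}w^{-l_j-1}\,dw,$$
where the contour consists of the unit circle and two copies of $(-\infty,-1]$. The integrand is bounded by $e^{\pi\|l\|+M}$ on the circle and by $e^{\pi\|l\|-|w|}$ on the rays. So the right side is bounded by $e^{5M}$. Multiplying over $j$ gives $|g(l)|\le M^de^{5nM}$. ∎

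**Proposition 5.** *There is a holomorphic function $b$ on $S\times\mathbb C^n$ such that $B(x,l)=x^l\,b(\zeta,l)$, defined for $\zeta=h\cdot\log x\in S$, has the following properties.*

**(a)** *If $x\in U_\pm$, then $B(x,l)=\sum_{m\in\mathbb Z}\phi(x,l+mh)$, locally uniformly in $l$, on each hyperplane $l_j=r$ with $j\in I_\pm$ and $r\in\mathbb Z$.*

**(b)** *There is a constant $\kappa$, depending on $\Delta$, such that for each $d$ we have $b(\zeta,l)=O(e^{\kappa\|l\|})$ for $\zeta\in\Delta$ and $|\sum l_j|\le d$.*

**(c)** *$B(x,\cdot)$ is a window function.*

*Proof.* We continue the two halves of the bilateral series separately and add them. Put
$$b_+=\sum_{m\ge0}g(l+mh)e^{m\zeta},\qquad b_-=\sum_{m<0}g(l+mh)e^{m\zeta}.$$
By Lemma 4, $b_\pm$ converges locally uniformly for $\pm\operatorname{Re}\zeta<-6n\|h\|$ and $l\in\mathbb C^n$. Consider the polynomials of degree $\eta$
$$Q_\pm(m)=\prod_{j\in I_\pm}\ \prod_{0\le r<|h_j|}(l_j+mh_j-r).$$
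Both $Q_+(m+1)\,g(l+(m+1)h)$ and $Q_-(m)\,g(l+mh)$ equal $g(l+mh-h^-)$. Hence
$$\big(Q_+(\partial_\zeta)-e^\zeta Q_-(\partial_\zeta)\big)\,b_\pm=\pm Q_+(0)\,g(l).\tag{3}$$

The leading coefficient of (3) does not depend on $l$. It vanishes only where $e^\zeta=(-1)^\eta r_0$, with $r_0=\prod_{h_j\ne0}|h_j|^{h_j}$, so it has no zero in $S$. The other coefficients and the right side are entire in $(\zeta,l)$. Since $S$ is simply connected, $b_+$ and $b_-$ extend holomorphically to $S\times\mathbb C^n$.

Define $b=b_++b_-$. Replacing $l$ by $l+h$ subtracts $\phi(x,l)$ from $x^lb_+$ and adds it to $x^lb_-$. Therefore $B(x,l+h)=B(x,l)$.

*Proof of (a).* On such a hyperplane $b_\mp$ is a finite sum, because $1/\Gamma$ vanishes at the nonpositive integers. The other half $b_\pm$ is given by its series on $U_\pm$.

*Proof of (b).* Put $M=1+\|l\|$. Let $\zeta$ range over the closure of $\Delta$. The coefficient of $\partial_\zeta^k$ in (3) is $O(M^{\eta-k})$, and $Q_+(0)=O(M^\eta)$. So the vector
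$$\mathbf b=\big(g(l),\ b_\pm,\ M^{-1}\partial_\zeta b_\pm,\ \dots,\ M^{1-\eta}\partial_\zeta^{\eta-1}b_\pm\big)$$
satisfies $\|\partial_\zeta\mathbf b\|\le\kappa_0M\|\mathbf b\|$, with $\kappa_0$ independent of $l$. At a fixed point of $\Delta$ with $\pm\operatorname{Re}\zeta<-6n\|h\|$, Lemma 4 gives $\mathbf b=O(e^{6n\|l\|})$. Grönwall's inequality along segments gives (b), with $\kappa=6n+\kappa_0\operatorname{diam}\Delta$.

*Proof of (c).* We must show that the Fourier coefficient
$$\int_0^1B(x,l+sh)e^{-2\pi iks}\,ds\tag{4}$$
vanishes for $k<0$ and for $k\ge\eta$. It is $x^l$ times a holomorphic function of $(\zeta,l)\in S\times\mathbb C^n$. By the identity theorem we may therefore assume that
$$\zeta=\log r_0+i\theta\ \text{ with $\theta$ real},\qquad \operatorname{Re}\beta>2,\quad\text{where }\beta=\sum_{h_j\ne0}\big(l_j+\tfrac12\big).$$

Fix such $x$ and $l$. By the reflection formula, $g(l+sh)$ is a constant multiple of
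$$\prod_{j\in I_-}\sin\pi(l_j+sh_j)\cdot\frac{\prod_{j\in I_-}\Gamma(|h_j|s-l_j)}{\prod_{j\in I_+}\Gamma(h_js+l_j+1)} .$$
By Stirling's formula, the quotient is asymptotic to a constant times $r_0^{-s}s^{-\beta}$ as $|s|\to\infty$ with $\operatorname{Re}s\ge0$. The half-plane $\operatorname{Re}s\le0$ is handled by replacing $(s,h)$ with $(-s,-h)$. So on the whole $s$-plane
$$\phi(x,l+sh)=O\Big((1+|s|)^{-2}\,e^{\pi\eta|\operatorname{Im}s|-\theta\operatorname{Im}s}\Big).\tag{5}$$

In particular, the series $b_\pm$ converges uniformly on the closed half-plane $\pm(\operatorname{Re}\zeta-\log r_0)\le0$. On the common boundary of these half-planes, both halves of $b$ are thus given by their series. The same holds with $l+sh$ in place of $l$. Hence $B(x,l+sh)=\sum_m\phi(x,l+(s+m)h)$, and (4) equals
$$\int_{\mathbb R}\phi(x,l+sh)e^{-2\pi iks}\,ds .$$

By (5) we may move the contour to $\operatorname{Im}s=\tau$, where the integral is $O\big(e^{\pi\eta|\tau|+(2\pi k-\theta)\tau}\big)$. Recall that $\pi(\eta-2)<\theta<\pi\eta$. If $k\le-1$, this bound tends to $0$ as $\tau\to+\infty$. If $k\ge\eta$, it tends to $0$ as $\tau\to-\infty$. ∎

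## 5. Proof of the theorem

Take $t\ge\kappa$ and fix $c\in C\cap N$. We write $\phi$ and $B$ for $\phi(x,\cdot)$ and $B(x,\cdot)$. The symbol $\ell$ ranges over the lines contained in $\{Al=-c\}$.

**Step 1: lift the Gamma series.** Put
$$\widehat\Gamma_c^\pm=\sum_{Al=-c}[\phi]_l^\pm\ \in\widehat K_\pm .$$
The term $[\phi]^\pm_l$ is divisible by $q_{J(l)}$, so it vanishes unless $l\in L_c(\Sigma_\pm)$. By (1) and Lemma 4, the coefficients of the term indexed by $l^{\sigma,k}$ are
$$O\Big(\prod_{j\notin\sigma}\big(e^{6n\|\rho^{\sigma,j}\|}\,|x^{\rho^{\sigma,j}}|\big)^{k_j}\Big),\tag{6}$$
locally uniformly in $x$. So the series converges absolutely and locally uniformly on $U_\pm$.

The first map in (2) sends $\widehat\Gamma_c^\pm$ to $\Gamma_c^\pm$. If $c\in C^\circ$, every $J(l)$ that occurs is interior. Then $\widehat\Gamma_c^\pm$ lies in $\widehat K_\pm^c$, and the second map in (2) sends it to $\Gamma_c^{\circ,\pm}$.

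**Step 2: group the terms by lines.** By $(*)$, each coefficient of a class $[F]_l^\pm$ is a Taylor coefficient of the restriction of $F$ to a subspace $l+\mathbb C^J$, where $J\in\Sigma_\pm$ and $l_j\in\mathbb Z$ for $j\notin J$. Since $I_\pm\notin\Sigma_\pm$, we have $I_\pm\not\subset J$. So this subspace lies in one of the hyperplanes of Proposition 5(a), and
$$[B]_\ell^\pm=\sum_{l\in\ell}[\phi]_l^\pm\qquad\text{for }x\in U_\pm,\ \zeta\in S.\tag{7}$$

**Step 3: sum over the lines.** We claim that
$$\Psi_c=\sum_\ell\,[B]_\ell^+$$
converges locally uniformly on $U$.

If $\ell$ misses $L_c(\Sigma_+)$, then $[B]_\ell^+=0$ by (7) and the identity theorem. Every other line contains a point $l^{\sigma,k}$ with $\sigma\in\Sigma_+$. By moving along the line we can arrange that $k_j=0$ whenever $\rho^{\sigma,j}\in\mathbb Rh$.

The class $[B]_\ell^+$ is a sum of at most $|\operatorname{Box}(\Sigma_+)|$ terms $[B]^+_{l^{\sigma,k}+sh}$ with $0\le s<1$. By Proposition 5(b), its coefficients satisfy (6) with $\kappa$ in place of $6n$. Only vectors $\rho^{\sigma,j}\notin\mathbb Rh$ now occur, and for these the ratios in (6) are less than $1$ on $U$. So the sum is dominated by finitely many convergent geometric series, which proves the claim.

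**Step 4: conclude.** On $U\cap U_+$, equation (7) gives $\Psi_c=\widehat\Gamma_c^+$. On $U\cap U_-$, Proposition 5(c), Lemma 3 and (7) give
$$\Psi_c=\sum_\ell\mathrm{FM}\,[B]_\ell^-=\mathrm{FM}\big(\widehat\Gamma_c^-\big).$$
Applying the first map in (2) proves part 1.

If $c\in C^\circ$, then $\Psi_c$ takes values in $\widehat K_+^c$ on $U\cap U_+$. By $(*)$ this means that certain coefficients vanish, so it holds on all of $U$ by the identity theorem. Applying the second map in (2) proves part 2. ∎
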